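\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbf P}
\def\cC{\mathcal C}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\fq{\mathbf F_{q^2}}
\def\Fr{\mathbf{Fr}}
\def\ord{\operatorname{ord}}
\def\gm{\mathfrak m}
\def\gn{\mathfrak n}

\begin{document}

\title[Equations and genus of a maximal curve]{The equations and the least
genus of a maximal curve in a Hermitian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX$ be an $\fq$-maximal curve of genus $g\ge1$. Korchm\'aros and
Torres showed that $\cX$ has a non-singular model of degree $q+1$ which
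spans a projective space $\P^M$ and lies on a non-degenerate Hermitian
variety. Castelnuovo's bound then gives $g\le q^2/(2M-2)$. We obtain a
bound in the opposite direction, with the best exponent in every dimension.

\begin{theorem}\label{A}
The genus satisfies $g>(4M)^{-2M}q^{1+1/(M-1)}$. For each $M\ge2$ there are
infinitely many $q$ for which some such curve has $g<q^{1+1/(M-1)}/2$.
\end{theorem}

\begin{theorem}\label{B}
There are $M-1$ hypersurfaces of $\P^M$, of degree at most $(4M)^{2M}g/q$,
which contain $\cX$ and meet transversally at its general point.
\end{theorem}

\begin{theorem}\label{C}
The gonality of $\cX$ is at least $q^{1/(M-1)}$. This value is attained
whenever it is an integer.
\end{theorem}

\begin{theorem}\label{D}
If $M=3$ and $q\ge7$, then $g\ge q(\sqrt q-1)/2$. Equality holds if and
only if $q=r^2$ and $\cX$ is $\fq$-isomorphic to the curve
$w^r-w=cu^{q+1}$, where $c^q=-c\ne0$.
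\end{theorem}
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $q$ be a power of a prime $p$, and let $\cX$ be a projective
geometrically irreducible non-singular curve of genus $g$ over $\fq$.
Suppose that $\cX$ is maximal, that is, $\#\cX(\fq)=q^2+1+2gq$. Its
Frobenius morphism $\Fr$ then acts on the Jacobian $\cJ$ as multiplication
by $-q$, so that
\begin{equation}\label{fe}
qP+\Fr(P)\sim(q+1)P_0\qquad (P\in\cX,\ P_0\in\cX(\fq));
\end{equation}
see \cite[Corollary 1.2]{FGT}. Let $\cR$ be the smallest linear series
containing the divisors $qP+\Fr(P)$, and put $M:=\dim\cR$. Thus $M$ is at
most the Frobenius dimension $N:=\dim|(q+1)P_0|$. By
\cite[Theorems 3.6 and 4.1]{KT}, $\cR$ embeds $\cX$ in a non-degenerate
Hermitian variety of $\P^M$, and conversely the geometrically irreducible
$\fq$-curves of degree $q+1$ on such varieties are maximal. The problem of
the genera of maximal curves thereby splits into one problem for each $M$:
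which genera do these curves have?

For $M=2$ there is only the Hermitian curve, characterized by its genus in
\cite{RS}. The case $N=3$ is studied in \cite{CKT} and \cite{FG}, and it
contains the Giulietti--Korchm\'aros curve \cite{GK}. The upper end of the
range is now known. Ma and Wang \cite[Theorem A]{MW} prove that, for
$q\ge125$, a maximal curve with $2g\ge q^{5/3}-2q+q^{2/3}$ is a Galois
quotient of the Hermitian curve or is the Giulietti--Korchm\'aros curve.

The present paper is about the lower end. The standard tool there is the
St\"ohr--Voloch inequality (\ref{sv}) below. If the orders of $\cR$ are
$0,1,\ldots,M-1,q$, it shows that $g$ is at least about $q^2/M^2$. But the
orders can be large powers of $p$, and then it gives only a bound linear in
$q$. Theorem \ref{A} shows that the true exponent is $1+1/(M-1)$. Since
$M\le N$, the inequality also holds with $N$ in place of $M$. Hence the
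Frobenius dimension tends to infinity along any sequence of maximal curves
with $q\to\infty$ and $1\le g\le q^{1+o(1)}$. We do not classify the curves
between our bound and that of Ma and Wang, and for $M\ge4$ we do not find
the best constant.

Theorem \ref{A} follows by B\'ezout's theorem from Theorem \ref{B}, proved
in Section \ref{s3}. The idea is as follows. The discriminant of a
hyperplane section of $\cX$ is a form of degree $2g+2q$ on the dual space.
It vanishes to order at least $q$ along the curve of osculating
hyperplanes, and this curve is a conjugate of $\cX$. Taking Frobenius
roots, in the sense of \cite{Fe} and \cite{BMS}, turns the discriminant
into an equation of degree comparable to $g/q$. The discriminant does not
vanish on the hypersurface so obtained, and the process can be repeated.
Cutting down to a subvariety by very singular divisors is familiar in
characteristic zero, for instance from \cite{AS}. The version that we need
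in characteristic $p$ is in the Appendix. Theorems \ref{C} and \ref{D} are
proved in Sections \ref{s4} and \ref{s5}, and Section \ref{s6} shows that
the bounds are sharp.

\section{The natural model and its dual curve}\label{s2}

We work over an algebraic closure $k$ of $\fq$, and we use the terminology
of \cite{SV}. From now on $g\ge1$. By \cite[Theorem 3.6 and Lemma 4.2]{KT}
we may identify $\cX$ with a non-singular curve $(x_0:\ldots:x_M)$ of
degree $q+1$ which spans $\P^M$ and satisfies $\sum x_i^{q+1}=0$. Moreover,
the hyperplane
$$H_P:\ \sum x_i(P)^qX_i=0$$
cuts out $qP+\Fr(P)$. We write $D_H$ for the divisor cut out by a
hyperplane $H$.

The hyperplanes $H_P$ form a curve $\cC$ in the dual space $\P^\star$. It
is obtained from $\cX$ by applying the automorphism $a\mapsto a^q$ of $k$
to the coordinates. So $\cC$ is non-singular of degree $q+1$, and equations
for $\cC$ give equations for $\cX$ of the same degrees. The morphism
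$P\mapsto H_P$ identifies $k(\cC)$ with $k(\cX)^q$.

Let $\epsilon_0=0,\epsilon_1=1,\ldots,\epsilon_M$ be the orders of $\cR$.
The next lemma is well known; compare \cite{FGT}.

\begin{lemma}\label{basic}
The group $\cJ(k)$ has no element of order $p$. Furthermore $\epsilon_M=q$,
\begin{equation}\label{sv}
(2g-2)(\epsilon_1+\ldots+\epsilon_{M-1})\ge(q+1)(q-M),
\end{equation}
and $q\le2Mg$.
\end{lemma}

\begin{proof}
The first claim holds because $\Fr=-q$ is injective on $\cJ(k)$. If $P$ is
not rational, $H_P$ has contact exactly $q$ at $P$. No hyperplane has
contact $q+1$ there, since that would give $P\sim\Fr(P)$. So
$\epsilon_M=q$, and every rational point lies in the support of the
ramification divisor of $\cR$. Comparing its degree
$(2g-2)\sum\epsilon_i+(M+1)(q+1)$ with $\#\cX(\fq)=(q+1)^2+q(2g-2)$ gives
(\ref{sv}). It follows that $q-M\le(2g-2)(M-1)$.
\end{proof}

Call a pencil $\langle f_0,f_1\rangle$ of linear forms {\em inseparable} if
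$d(f_1/f_0)=0$ on $\cX$.

\begin{lemma}\label{pencil}
If every $H_P$ belongs to an inseparable pencil, then $g<16^{M-1}$.
\end{lemma}

\begin{proof}
The condition $f_0\,df_1=f_1\,df_0$ is linear in the Pl\"ucker coordinates.
So the inseparable pencils form a linear section of the Grassmannian of
lines of $\P^\star$, whose degree is
$\frac1M\binom{2M-2}{M-1}\le4^{M-1}$. Some irreducible component $\cI$ of
this section contains a pencil $\ell_P\ni H_P$ for infinitely many $P$. By
\cite[Example 12.3.1]{Fu}, $\deg\cI\le4^{M-1}$.

Let $b$ be the degree of the base divisor on $\cX$ of a general member of
$\cI$. The moving part has positive degree divisible by $p$, so
$1\le b\le q$. Let $\tilde\cI\subset\cI\times{\rm Sym}^b\cX$ be the closure
of the graph of the map taking a general pencil to its base divisor. Define
$\alpha:\tilde\cI\to\cJ$ by $(\ell,E)\mapsto[E-bP_0]$.

A point $(\ell_P,E)$ of $\tilde\cI$ has $E\le qP+\Fr(P)$. Hence $E=bP$ or
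$E=(b-1)P+\Fr(P)$, and $\alpha(\ell_P,E)=m[P-P_0]$ with $m=b$ or
$m=b-1-q$. In both cases $m\ne0$. So the image of $\alpha$ contains a
non-zero multiple of the curve $\cX\subset\cJ$. Therefore it lies in no
translate of a proper abelian subvariety.

Extend the constants to an uncountable algebraically closed field. As $\cJ$
has only countably many abelian subvarieties, the difference of the values
of $\alpha$ at two very general points lies in no proper one. A general
linear curve section of $\cI$ through these two points is irreducible. Its
normalization $\Gamma$ maps to $\cJ$, and the Jacobian of $\Gamma$ maps
onto $\cJ$. Thus $g\le g(\Gamma)<(\deg\cI)^2\le16^{M-1}$.
\end{proof}

\section{Equations of low degree}\label{s3}

In this section we prove Theorem \ref{B} and the inequality in Theorem
\ref{A}. Let
$$I:=\{(P,H)\in\cX\times\P^\star: P\in H\}.$$
This is a projective bundle over $\cX$. The projection
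$\rho:I\to\P^\star$ is finite and flat of degree $q+1$, and its fibre over
$H$ is $D_H$. Let $\Delta$ be the discriminant of the algebra
$\rho_*\cO_I$, that is, the determinant of its trace form. The inverse
image of a general line is a copy of $\cX$. So the restriction of
$\rho_*\cO_I$ to that line has Euler characteristic $1-g$ and degree
$-(g+q)$. Hence
\begin{equation}\label{degree}
\Delta\ \text{is a form of degree}\ 2g+2q.
\end{equation}

Let $(R,\gm)$ be the local ring of $\P^\star$ at the generic point of
$\cC$. It is regular of dimension $M-1$, with residue field $K:=k(\cC)$. We
fix an affine chart meeting $\cC$, and regard forms as polynomials and as
elements of $R$.

\begin{lemma}\label{order}
The fibre of $\rho_*\cO_I$ at the generic point of $\cC$ is the
$K$-algebra $k(\cX)\times K$. In particular $\Delta\in\gm^q$.
\end{lemma}

\begin{proof}
The set $\rho^{-1}(\cC)$ contains the two distinct curves $\{(P,H_P)\}$ and
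$\{(\Fr(P),H_P)\}$, and both map onto $\cC$. The first is isomorphic to
$\cX$ and has degree $q$ over $\cC$. Since the fibre has dimension $q+1$,
the first claim follows. The extension $k(\cX)/K$ is purely inseparable, so
its trace is zero. The matrix of the trace form therefore has size $q+1$
and has rank one modulo $\gm$, which gives the second claim.
\end{proof}

The next lemma allows us to use the same form $\Delta$ at every step.

\begin{lemma}\label{nonzero}
Suppose $g\ge16^{M-1}$. Let $\cY\subseteq\P^\star$ be an irreducible
variety of dimension at least two which contains $\cC$ and is non-singular
at the generic point of $\cC$. Then $\Delta$ does not vanish on $\cY$.
\end{lemma}

\begin{proof}
Let $A$ be the completed local ring of $\cY$ at the generic point of $\cC$.
By Lemma \ref{order}, $\rho_*\cO_I\otimes A=B\times A$, where $B$ is free
of rank $q$ over $A$ and $B/\gm B$ is a field. So $B$ is local, and its
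maximal ideal is generated by $\dim A=\dim B$ elements. Thus $B$ is
regular, and hence a domain.

Assume that $\Delta$ vanishes on $\cY$. Then the field of fractions of $B$
is inseparable over that of $A$. Consequently, over the geometric generic
point of $\cY$, the divisor $D_H$ has the form $Q+pE$ with $Q$ a point and
$E$ effective. Consider the closed set
$$\tilde\cY:=\{(H,Q)\in\cY\times\cX:
D_H=Q+pE\ \text{for some}\ E\ge0\}.$$
It maps onto $\cY$. It does so injectively, because $D_H$ modulo $p$
determines $Q$. So $\tilde\cY$ is irreducible of dimension at least two,
and every non-empty fibre of $\tilde\cY\to\cX$ is infinite.

Now $(H_P,\Fr(P))\in\tilde\cY$ for every $P$. Hence there is $H\ne H_P$
with $D_H=\Fr(P)+pE$. Then $pE\sim qP$, and $E\sim(q/p)P$ by Lemma
\ref{basic}. The quotient of the equations of $H$ and $H_P$ is therefore a
$p$-th power in $k(\cX)$. So $H_P$ lies in an inseparable pencil, contrary
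to Lemma \ref{pencil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
It is enough to find polynomials $F_1,\ldots,F_{M-1}$ of degree at most
$(4M)^{2M}g/q$ which generate $\gm$.

Suppose first that $g<16^{M-1}$. A non-singular curve of degree $q+1$ is
cut out as a scheme by cones of degree at most $q+1$, see \cite{Mu}. These
suffice, since $q\le2Mg$ gives $q(q+1)\le6M^2g^2\le(4M)^{2M}g$.

Now let $g\ge16^{M-1}$, and put $\kappa:=(2g+2q)/q$. Assume that
$0\le c\le M-2$ and that we have polynomials $F_1,\ldots,F_c$ forming part
of a regular system of parameters of $R$. Let $S_c$ be the sum of their
degrees, so that $S_0=0$. The ring $R/(F_1,\ldots,F_c)$ is the local ring
along $\cC$ of a variety $\cY$ as in Lemma \ref{nonzero}. By Lemmas
\ref{order} and \ref{nonzero}, the order $m$ of $\Delta$ in this ring
satisfies $q\le m<\infty$. By (\ref{degree}), $\deg\Delta\le\kappa m$.

Lemma \ref{cut} in the Appendix now gives a polynomial $F_{c+1}$ of order
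one in this ring, such that
$$S_{c+1}\le M\kappa+\bigl((M-1)^2+2\bigr)S_c\le M\kappa+(M^2-1)S_c .$$
By induction $S_c\le M^{2c-1}\kappa$. Finally $\kappa\le5Mg/q$ by Lemma
\ref{basic}, so $S_{M-1}\le5M^{2M-2}g/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The curve $\cX$ is an irreducible component of the intersection of the
hypersurfaces in Theorem \ref{B}. By B\'ezout's theorem,
$$q+1\le\bigl((4M)^{2M}g/q\bigr)^{M-1},$$
which gives the first assertion. The second is Example \ref{ex}.
\end{proof}

\begin{remark}
The order of magnitude $g/q$ in Theorem \ref{B} is the least possible for
every curve. If hypersurfaces of degrees $d_1,\ldots,d_{M-1}$ contain $\cX$
and are transversal at its general point, then $\bigoplus\cO_\cX(-d_i)$
injects into the conormal bundle. Comparing degrees gives
$2g-2\le(q+1)(\sum d_i-M-1)$.
\end{remark}

\section{The gonality}\label{s4}

A covering of the projective line gives equations of low degree more
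directly, through its norm, and in this case no constant is lost.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\phi:\cX\to\P^1$ be a non-constant morphism over $k$ of least degree
$\gamma$. It is separable. The norm with respect to $\phi$ sends a linear
form to a polynomial in one variable $T$ of degree at most $q+1$. It
defines a morphism
$$\nu:\P^\star\to\P^{q+1},\qquad H\mapsto\phi_*D_H,$$
given by forms of degree $\gamma$. For general $P$,
$$\nu(H_P)=\bigl(T^q-\phi(P)^q\bigr)\bigl(T-\phi(\Fr(P))\bigr).$$
Fix a point $P_1$ where $\phi$ is unramified and where $\phi(P_1)$ and
$b:=\phi(\Fr(P_1))$ are finite. Let $\Lambda\subset\P^{q+1}$ be the line of
polynomials $(\alpha T^q+\beta)(T-b)$. Let $\Pi\cong\P^{M-1}$ be the space
of hyperplanes through $\Fr(P_1)$. The scheme
$W:=\Pi\cap\nu^{-1}(\Lambda)$ is defined in $\Pi$ by forms of degree
$\gamma$.

The functions $\phi\circ\Fr-b$ and
$\sum x_i^qx_i(P_1)^{q^2}=(\sum x_ix_i(P_1)^q)^q$ vanish to order at least
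$q^2$ at $P_1$. The morphism $\cX\to\cC$ has ramification index $q$. So $W$
contains the subscheme of $\cC$ of length $q$ supported at $H_{P_1}$.

We claim that $H_{P_1}$ is an isolated point of $W$. Otherwise take an
irreducible curve in $W$ through it. On a suitable finite cover of this
curve we can write $D_H=\Fr(P_1)+\sigma_1+\ldots+\sigma_q$, where the
$\sigma_i$ are morphisms to $\cX$. By the definition of $\Lambda$, the maps
$\phi\circ\sigma_i$ coincide. Over $H_{P_1}$ all the $\sigma_i$ take the
value $P_1$, where $\phi$ is unramified. Hence the $\sigma_i$ coincide, and
$q\sigma_1\sim qP_1$ at every point. Lemma \ref{basic} gives
$\sigma_1=P_1$, so $D_H$ is constant. This proves the claim.

The point $H_{P_1}$ is still isolated in the intersection of $M-1$ general
linear combinations of the equations of $W$, and its multiplicity there is
at least $q$. By B\'ezout's theorem $q\le\gamma^{M-1}$. Equality holds in
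Example \ref{ex}.
\end{proof}

\section{Curves lying on the Hermitian surface}\label{s5}

Throughout this section $M=3$ and $q\ge7$. The orders of $\cR$ are
$0,1,\epsilon,q$, where $\epsilon$ is $2$ or a power of $p$
\cite[Corollary 1.9]{SV}. We first compare the two divisors of St\"ohr and
Voloch, as is customary when $N=3$; see \cite{CKT} and \cite{FG}.

\begin{lemma}\label{two}
We have $\epsilon^2\le q$ and
\begin{equation}\label{window}
\frac{q^2-2q+2\epsilon-1}{\epsilon+1}\le2g\le
\frac{(q^2+1)(q-\epsilon)}{q\epsilon-1}.
\end{equation}
\end{lemma}

\begin{proof}
The left inequality is (\ref{sv}). If $\Fr(P)$ lay on the tangent line at
a general $P$, then \cite[Theorem 1]{HV} would give
$\#\cX(\fq)=(q+1)(q^2-1)-(2g-2)$. Then $2g=q(q-1)$, so $\cX$ would be the
Hermitian curve \cite{RS}, which has $M=2$. As $\Fr(P)\in H_P$, the
Frobenius orders are therefore $0,1,q$. The Frobenius divisor has degree
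$(q+1)(2g+q^2+1)$, and multiplicity at least $\epsilon+1$ at each rational
point \cite[Proposition 2.4]{SV}. This is the right inequality.

Comparing the outer terms of (\ref{window}) gives
$(q+1)^2(q-1-\epsilon^2+\epsilon)\ge0$. If $\epsilon^2>q$, then $\epsilon$
is a power of $p$ and $\epsilon^2-\epsilon\ge\epsilon^2/2\ge q$, a
contradiction.
\end{proof}

The tangent line has Pl\"ucker coordinates $\pi_{ij}=x_i\,dx_j-x_j\,dx_i$.
Since $\cX$ is non-singular, they define a base-point-free series of degree
$2g+2q$.

\begin{lemma}\label{least}
We have $2g\ge q(\sqrt q-1)$. If equality holds, then $q=r^2$ and, in
suitable affine coordinates, the general tangent line is spanned by two
vectors whose entries are $r$-th powers in $\fq(\cX)$.
\end{lemma}

\begin{proof}
Let $\epsilon^2<q$. Then either $\epsilon+1\le\sqrt q$, or $\epsilon=2$ and
$q\in\{7,8\}$. In each case the left side of (\ref{window}) exceeds
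$q(\sqrt q-1)$.

Now let $q=r^2$ and $\epsilon=r$. Normalize $x_0=1$, let $x_1$ be a
separating variable, and let $D^j$ denote the Hasse derivatives with
respect to $x_1$. Then $D^jx_i=0$ for $2\le j<r$. So $Dx_i$ and
$x_i-x_1Dx_i$ are killed by $D^1,\ldots,D^{r-1}$, and hence they are $r$-th
powers. This gives the two vectors, and shows that $r$ divides $2g+2q$. On
the other hand (\ref{window}) gives $r^3-r^2-r<2g<r^3-r^2+1$. Therefore
$2g=q(r-1)$.
\end{proof}

For the rest of the section assume that $q=r^2$ and $2g=q(r-1)$. By
Theorem \ref{C}, the gonality is at least $r$.

\begin{lemma}\label{point}
There is a rational point $P_1$ with the following property. If $a$
represents $P_1$, and $a'$ represents another point of its tangent line,
put $f_0:=\sum a_i^qx_i$ and $f_1:=\sum (a_i')^qx_i$. Then
$f_1/f_0=\xi^r$, where $\xi$ has pole divisor $rP_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{least}, $(\pi_{ij})$ is proportional to $(\lambda_{ij}^r)$,
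where the $\lambda_{ij}$ span a base-point-free $\fq$-series of degree
$q+r$. From $\sum x_i^{q+1}=\sum x_i^qdx_i=0$ and Lagrange's identity we
get $\sum_{i<j}\lambda_{ij}^{q+1}=0$. So the section
$$s_P:=\sum_{i<j}\lambda_{ij}(P)^q\lambda_{ij}$$
vanishes on $qP+\Fr(P)$ for general $P$. If $s_P\ne0$, its remaining zeros
form a divisor of degree $r-1$. The class of that divisor is independent of
$P$ by (\ref{fe}). So is the divisor itself, since its degree is less than
the gonality.

In any case, then, all the $s_P$ vanish at one point, which we write as
$\Fr(P_1)$. Taking $q$-th roots and then $r$-th powers gives
$\sum\pi_{ij}(P_1)^q\pi_{ij}=0$. This says that $f_0\,df_1=f_1\,df_0$, so
every tangent line meets the line $f_0=f_1=0$. The function $f_1/f_0$ can
thus be evaluated at one of the vectors of Lemma \ref{least}, and
$f_1/f_0=\xi^r$. Both $f_0$ and $f_1$ vanish at $\Fr(P_1)$. Hence $\xi$ is
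a non-constant element of $\cL(rP_1)$, and its degree must be $r$.

It remains to show that $P_1$ is rational. The pencil
$\langle f_0,f_1\rangle$ has the single base point $\Fr(P_1)$ on $\cX$.
Suppose it differed from its conjugate over $\fq$. The tangent line at a
general $P$ would then be the intersection of the planes through $P$ of the
two pencils. The Pl\"ucker series would have degree at most $2q$, which is
false. So the pencil and its base point are rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{least} and Example \ref{ex}, we only have to find the
equation of $\cX$ when equality holds. Choose $a,a'$ rational in Lemma
\ref{point}, and put $z:=f_1/f_0$. Since $f_1$ has a simple zero at $P_1$,
the vector $a'$ is not isotropic. Complete $a,a'$ to a rational basis by a
vector orthogonal to both and an isotropic vector orthogonal to that vector
and to $a'$. In the resulting affine coordinates the Hermitian surface is
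$$w^q-w=c_0u^{q+1}+c_0'z^{q+1},$$
where $c_0,c_0'$ are non-zero roots of $c^q=-c$. The only pole of $u$, $z$
and $w$ is $P_1$, and $w$ has pole order $q+1$.

Let $m$ be the pole order of $u$. From $dw=-c_0u^qdu$ we see that $du$ has
order $qm-q-2$ at $P_1$. It is regular elsewhere, so $qm-q-2\le2g-2$, that
is, $m\le r$. Hence $u\in\cL(rP_1)=\langle1,\xi\rangle$, and
$z=\alpha u^r+\alpha'$ with $\alpha,\alpha'\in\fq$. After adding a suitable
linear polynomial in $z$ to $w$, the equation becomes
$$w^q-w=c_0u^{q+1}+(c_1u^{q+1})^r,\qquad c_1^q=-c_1\ne0 .$$
Take $\beta\in\mathbf F_q$ with $\beta^r=c_0/c_1$, and put
$e:=w^r-\beta w-c_1u^{q+1}$. Then
$$e^r+\beta^re=(1-\beta^{r+1})w .$$
The pole order of the left side is divisible by $r$, while that of $w$ is
not. So $\beta^{r+1}=1$ and $e$ is constant. Write $\beta=\theta^{r-1}$
with $\theta\in\mathbf F_q$. Replacing $w$ by $\theta w$ gives
$w^r-w=cu^{q+1}+e'$, with $c^q=-c\ne0$ and $e'$ constant.

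The curve has $rq^2+1$ rational points and $u$ has degree $r$, so $u$ has a
rational zero. Translate $w$ so that it vanishes there; then $e'=0$.
Finally $u$ and $w$ generate $\fq(\cX)$, because their degrees are coprime.
\end{proof}

\section{Examples}\label{s6}

The following curves are known quotients of the Hermitian curve; see
\cite{GV} and \cite{GSX}. We compute their series $\cR$.

\begin{example}\label{ex}
Let $r$ be a power of $p$, let $q=r^m$ with $m\ge1$, and let
$c^q=-c\ne0$. The curve
$$w^r-w=cu^{q+1}$$
has genus $q(r-1)/2$. The functions $u$ and $w$ have a single pole
$P_\infty$, of orders $r$ and $q+1$. Adding the $r^i$-th powers of the
equation for $0\le i<m$ gives
$$w^q-w=\sum_{i=0}^{m-1}c^{r^i}\bigl(u^{r^i}\bigr)^{q+1}.$$
After multiplication by $c$, this is the equation of a non-degenerate
Hermitian variety containing the curve
$(1:u:u^r:\ldots:u^{r^{m-1}}:w)$. That curve has degree $q+1$ and spans
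$\P^{m+1}$. By \cite[Theorem 4.1 and Lemma 4.2]{KT} it is maximal, and the
tangent hyperplanes of the variety cut out the divisors $qP+\Fr(P)$. These
hyperplanes span the dual space, so $M=m+1$. Thus
$$2g=q\bigl(q^{1/(M-1)}-1\bigr),\qquad \deg u=q^{1/(M-1)} .$$
This completes the proofs of Theorems \ref{A}, \ref{C} and \ref{D}.
\end{example}

\begin{remark}
In Example \ref{ex}, $\cL((q+1)P_\infty)$ has the basis
$1,u,\ldots,u^{q/r},w$. So $N=r^{m-1}+1$, which exceeds $M$ when $m\ge2$
and $q>4$. The Hermitian variety of $\P^N$ constructed in \cite{KT} is then
degenerate, a possibility raised in the introduction of that paper.
\end{remark}

\begin{remark}
We do not know whether $2g\ge q(q^{1/(M-1)}-1)$ holds for every fixed
$M\ge4$ and all large $q$.
\end{remark}

\section{Appendix}\label{s7}

Here we prove the lemma used in Section \ref{s3}. Let $R$ be the local ring
of $k[Y_1,\ldots,Y_M]$ at the prime ideal of an irreducible curve. Let
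$F_1,\ldots,F_c$, with $0\le c\le M-2$, be polynomials forming part of a
regular system of parameters $F_1,\ldots,F_c,z_1,\ldots,z_d$ of $R$. Thus
$d=M-1-c\ge1$. Put
$$S:=\sum\deg F_i,\qquad A:=R/(F_1,\ldots,F_c).$$
Let $\gn$ be the maximal ideal of $A$, and let $\ord$ be the $\gn$-adic
order, which is a valuation. For a power $Q$ of $p$, the ideal generated by
the $Q$-th powers of the elements of an ideal $\mathfrak a$ is denoted by
$\mathfrak a^{[Q]}$. The first lemma is a form of Fedder's computation
\cite{Fe}.

\begin{lemma}\label{root}
If a polynomial $G$ gives a non-zero element of $\gn^{[Q]}$, then there is
a polynomial $G'$ with $1\le\ord G'\le(\ord G)/Q$ and
$\deg G'\le(\deg G)/Q+S$.
\end{lemma}

\begin{proof}
Write $G\cdot(F_1\cdots F_c)^{Q-1}=\sum_\mu\mu\,G_\mu^Q$, where $\mu$ runs
over the monomials with all exponents less than $Q$. Each $G_\mu$ satisfies
the degree bound. The $\mu$ form a basis of $R$ over $R^Q$. So all the
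$G_\mu$ lie in an ideal $\mathfrak a$ if and only if
$G\cdot(F_1\cdots F_c)^{Q-1}\in\mathfrak a^{[Q]}$.

Take $\mathfrak a=(F_1,\ldots,F_c)+(z_1,\ldots,z_d)^j$. This ideal is
generated by monomials in a regular system of parameters, so the last
condition says that the image of $G$ lies in $(\gn^j)^{[Q]}$. With $j=1$ we
get $\ord G_\mu\ge1$ for all $\mu$. If $\ord G_\mu\ge j$ for all $\mu$,
then $\ord G\ge jQ$. So a $G_\mu$ of least order will do.
\end{proof}

\begin{lemma}\label{derive}
Let $G$ be a polynomial with $1\le\ord G\le d$ whose image is not in
$\gn^{[p]}$. Then there is a polynomial of order one and of degree at most
$\deg G+(d^2-1)S$.
\end{lemma}

\begin{proof}
For a set $U$ of $c+1$ variables, let $\delta_U(G)$ be the Jacobian
determinant of $F_1,\ldots,F_c,G$ with respect to $U$. The derivation
$\delta_U$ kills the $F_i$ and raises degrees by at most $S$. Since $k$ is
perfect, the differentials of the $F_i$ and the $z_j$ are independent at
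the generic point of the curve. So there are derivations
$\partial_1,\ldots,\partial_d$ of $R$ which kill the $F_i$ and for which
$(\partial_iz_j)$ is the identity matrix. By Cramer's rule they are
$R$-linear combinations of the $\delta_U$.

Let $l$ be the order of $G$ in $A/\gn^{[p]}$. If $p>d$, then $l=\ord G$.
Otherwise $l\le d(p-1)$. In both cases $l\le d^2$. Modulo
$\gn^{l+1}+\gn^{[p]}$ we have $G\equiv\sum a_\alpha z^\alpha$, summed over
$|\alpha|=l$ with all $\alpha_i<p$, and some $a_\alpha$ is a unit. For that
$\alpha$, the element
$\partial^\alpha G\equiv\alpha!\,a_\alpha\pmod{\gn}$ is a unit.

Hence some product of at most $l$ of the $\delta_U$ takes $G$ to a unit.
Choose a shortest such product and omit its last step. The resulting
polynomial lies in $\gn$. It does not lie in $\gn^2$, because a derivation
takes it to a unit.
\end{proof}

\begin{lemma}\label{cut}
Let $G$ be a polynomial with $0<\ord G<\infty$ and
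$\deg G\le\kappa\ord G$. Then there is a polynomial of order one and of
degree at most $(d+1)\kappa+(d^2+1)S$.
\end{lemma}

\begin{proof}
Take a power $Q$ of $p$ larger than $\ord G$, and an integer $a$ with
$$dQ\le a\ord G<(d+1)Q.$$
Since $\gn^{dQ}\subseteq\gn^{[Q]}$, Lemma \ref{root} applies to $G^a$. It
gives a polynomial $G'$ with $1\le\ord G'\le d$ and
$\deg G'\le(d+1)\kappa+S$.

As long as $G'$ lies in $\gn^{[p]}$, replace it using Lemma \ref{root} with
$Q=p$. Each replacement lowers the order and keeps it positive, and the
degree remains at most $(d+1)\kappa+2S$. So the process stops, and Lemma
\ref{derive} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} U. Angehrn and Y.-T. Siu, {\em Effective freeness and point
separation for adjoint bundles}, Invent. Math. {\bf 122} (1995), 291--308.

\bibitem{BMS} M. Blickle, M. Musta\c{t}\u{a} and K.E. Smith, {\em
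Discreteness and rationality of $F$-thresholds}, Michigan Math. J. {\bf 57}
(2008), 43--61.

\bibitem{CKT} A. Cossidente, G. Korchm\'aros and F. Torres, {\em On curves
covered by the Hermitian curve}, J. Algebra {\bf 216} (1999), 56--76.

\bibitem{FG} S. Fanali and M. Giulietti, {\em On some open problems on
maximal curves}, Des. Codes Cryptogr. {\bf 56} (2010), 131--139.

\bibitem{Fe} R. Fedder, {\em $F$-purity and rational singularity}, Trans.
Amer. Math. Soc. {\bf 278} (1983), 461--480.

\bibitem{FGT} R. Fuhrmann, A. Garcia and F. Torres, {\em On maximal
curves}, J. Number Theory {\bf 67} (1997), 29--51.

\bibitem{Fu} W. Fulton, ``Intersection Theory'', 2nd ed., Springer, Berlin,
1998.

\bibitem{GSX} A. Garcia, H. Stichtenoth and C.P. Xing, {\em On subfields of
the Hermitian function field}, Compositio Math. {\bf 120} (2000), 137--170.

\bibitem{GV} G. van der Geer and M. van der Vlugt, {\em How to construct
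curves over finite fields with many points}, in ``Arithmetic Geometry
(Cortona, 1994)'', Cambridge Univ. Press, 1997, 169--189.

\bibitem{GK} M. Giulietti and G. Korchm\'aros, {\em A new family of maximal
curves over a finite field}, Math. Ann. {\bf 343} (2009), 229--245.

\bibitem{HV} A. Hefez and J.F. Voloch, {\em Frobenius non classical
curves}, Arch. Math. {\bf 54} (1990), 263--273.

\bibitem{KT} G. Korchm\'aros and F. Torres, {\em Embedding of a maximal
curve in a Hermitian variety}, Compositio Math. {\bf 128} (2001), 95--113.

\bibitem{MW} L. Ma and Y. Wang, {\em Maximal curves of large genus or with
many automorphisms}, preprint, arXiv:2612.22937.

\bibitem{Mu} D. Mumford, {\em Varieties defined by quadratic equations}, in
``Questions on Algebraic Varieties'', Cremonese, Rome, 1970, 29--100.

\bibitem{RS} H.G. R\"uck and H. Stichtenoth, {\em A characterization of
Hermitian function fields over finite fields}, J. Reine Angew. Math.
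{\bf 457} (1994), 185--188.

\bibitem{SV} K.O. St\"ohr and J.F. Voloch, {\em Weierstrass points and
curves over finite fields}, Proc. London Math. Soc. {\bf 52} (1986), 1--19.

\end{thebibliography}
\end{document}
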